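\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{The Probability of Inflation for Every Hubble Cutoff of the Canonical Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical measure on flat cosmologies assigns a probability to $N$ e-folds of inflation once a cutoff $H_c$ is placed on the Hubble parameter. Existing estimates, each limited to its own range of $H_c$, run from nearly one to $e^{-3N}$. We determine the distribution of the number of e-folds for all cutoffs at once. For any number of scalars with a rotationally symmetric large-field or plateau potential, we prove a formula whose relative error tends to zero as $N\to\infty$, uniformly in $H_c$. It is governed by an explicit crossover function that does not depend on the potential. The formula fixes the coefficient of the exponential suppression and shows how the suppression disappears as the cutoff is raised. In the Starobinsky model, the largest probability allowed by any Hubble cutoff that makes the measure finite is asymptotically $\sqrt{6/N}/\pi$.
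\end{abstract}

\maketitle

\section{Introduction}

Kaya \cite{kaya} has examined how the probability of inflation depends on the regularization of the canonical measure \cite{han,ghs}. Some regularization is needed, because inflating and non-inflating universes both have infinite measure \cite{hp}. Gibbons and Turok \cite{gt} had bounded the scale factor on a surface of low Hubble parameter. For a scalar of mass $m$ they estimated the probability of $N$ e-folds as $N^{-1/2}e^{-3N}$, up to a numerical factor. Kaya showed that their bound becomes field dependent when it is carried along the orbits. He then took a surface of constant scale factor with $H\le H_c$ and found a probability of order $m/H_c$.

The two ends of the range of cutoffs have been studied by several authors. For a low cutoff and $n$ fields, Li and Wang \cite{lw} obtained a suppression $e^{-3nN}$. For a high cutoff the probability is close to one \cite{ct,sw}, in line with the older analysis of \cite{bgkz}, and Grumitt and Sloan \cite{grs} found the same for several fields of equal mass. Corichi, Karami and Sloan \cite{ck,cs} traced the difference to a weighting of the orbits by their expansion, which they computed numerically. A different conserved measure was proposed in \cite{rc}, but it is not unique \cite{com}. These estimates rest on the slow-roll approximation or on numerical integration. To our knowledge, none of them gives the distribution for a general cutoff or the coefficient of the exponential.

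In this paper we obtain that distribution from the exact equations of motion. Our main result, Eq.~\eqref{main}, holds for any number of fields and for a class of potentials that includes monomials and plateaus. Its relative error vanishes at large $N$ uniformly over the whole range of $H_c$. The two known regimes are limits of it. They are joined by a crossover whose shape depends only on the number of fields.

We then apply the formula to two models. For massive scalars we evaluate it in all three regimes. For a single massive scalar we also prove a bound at finite $N$, which raises the value $10^{-6}$ of \cite{kaya} to more than $1-1.6\times10^{-5}$ at $N=60$. For the Starobinsky model the uniformity lets us maximize over $H_c$, which gives a statement free of the cutoff.

\section{The canonical measure and Hubble friction}

Consider $n$ canonical scalars $\bm\phi$ with potential $V\ge0$ in an expanding flat Friedmann--Robertson--Walker universe, with $8\pi G=1$. Vectors are bold and their lengths are not. Define
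\be
s=3\ln a,\qquad \bm q=\sqrt{3/2}\,\bm\phi,\qquad \bm p=\dot{\bm\phi}/\sqrt6,\qquad W=\sqrt{V/3}.
\ee
With a prime for $d/ds$ and $\nabla=\partial/\partial\bm q$, the Friedmann and scalar equations become
\be\label{eom}
H^2=p^2+W^2,\qquad \bm q'=\frac{\bm p}{H},\qquad \bm p'=-\frac WH\nabla W-\bm p,\qquad (H^2)'=-2p^2 .
\ee
These are Hamilton's equations for $H(\bm q,\bm p)$ with unit friction (see \cite{gs} for the related contact formulation). The flow therefore shrinks volumes by exactly $e^{-ns}$. Orbits exist for all real $s$, since $|\bm q'|\le1$ and $|H'|\le H$.

On a surface of constant $a$ the canonical measure is $a^{3n}d^n\phi\,d^n\dot\phi$. With the cutoff of \cite{kaya}, the probability of a family of orbits is thus the fraction that it fills of the volume
\be
\Omega(H_c)=\int_{H\le H_c}d^n\phi\,d^n\dot\phi ,
\ee
which we assume finite. Almost every orbit in this region has entered it through $H=H_c$. Indeed, the others form an invariant set of finite volume, and that volume must vanish because the flow shrinks it.

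Let $\Sigma$ be a hypersurface in $(\bm q,\bm p)$ space that each orbit crosses at most once, and let $d\Phi$ be the flux of \eqref{eom} through it. Let $\sigma$ be the signed time from $\Sigma$ to $H=H_c$. At time $t$ after the crossing the volume element is $e^{-nt}d\Phi\,dt$. Integrating over $t\ge\sigma$, the orbits through $\Sigma$ fill the volume
\be\label{flux}
\int d^nq\,d^np=\frac1n\int_\Sigma e^{-n\sigma}\,d\Phi
\ee
below the cutoff. The factor $e^{-n\sigma}$ is the deformed cutoff of \cite{kaya} and the weight of \cite{ck,cs}.

For $\Sigma=\{H=H_c\}$, Eq.~\eqref{flux} is the Gibbons--Turok measure at $H_c$; the equality of the two fluxes is noted in \cite{gt}. The surfaces $aH^\gamma=C$ with $\gamma\le1/3$, which were expected in \cite{kaya} to give other answers, give this one too. For the potentials below, $aH^\gamma$ increases to infinity along the orbits, by \eqref{eom} and \eqref{late}. The part $H\le H_c$ of such a surface is then crossed by the solutions that have $a\le CH_c^{-\gamma}$ at $H=H_c$, and the measure of a set of solutions is independent of the surface \cite{ghs}. All these prescriptions therefore form one family, labeled by $H_c$.

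A simple system shows what to expect for $\sigma$. Replace the force in \eqref{eom} by a constant $-F\bm e$, with $\bm e$ a unit vector. Then $\bm p=F(\bm r-\bm e)$, where $\bm r'=-\bm r$. The function
\be\label{G}
G(\bm r)=\tfrac12r^2-2\,\bm r\cdot\bm e+\ln r,\qquad r\,\partial_rG=|\bm r-\bm e|^2 ,
\ee
makes $H^2-2F^2G(\bm r)$ constant, so the cutoff takes the form $G\le z$. Along the ray with direction $\bm\omega$, $G$ increases strictly from $-\infty$ to $\infty$, so it equals $z$ at a single radius $\varrho(z,\bm\omega)$. The crossover function is
\be\label{R}
R_n(z)={\rm Vol}\,\{\bm r\in\mathbb R^n:\ G(\bm r)\le z\}=\frac1n\int\varrho(z,\bm\omega)^n\,d\omega .
\ee
For $n=1$ it equals $r_+-r_-$, where $r_-<0<r_+$ solve $r^2/2-2r+\ln|r|=z$. If $b_n$ is the volume of the unit ball, then
\be\label{Rlim}
R_n(z)\sim b_ne^{nz}\quad(z\to-\infty),\qquad R_n(z)\sim b_n(2z)^{n/2}\quad(z\to+\infty).
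\ee
Here $\sim$ means that the ratio tends to one, and $\asymp$ will mean that it lies between positive constants.

We need one stability property. For fixed $\eta\ne0$, Eq.~\eqref{G} gives
\[
|G(e^\eta\bm r)-G(\bm r)|\ge\Big|\int_0^\eta(e^tr-1)^2dt\Big|\ge c_\eta(1+r^2),\qquad c_\eta>0 .
\]
Hence, uniformly in $\bm r$,
\be\label{stab}
z=G(\bm r)+o(1+r^2)\quad\Longrightarrow\quad r\sim\varrho(z,\bm r/r).
\ee
Also, by \eqref{Rlim} and continuity, a bounded shift of $z$ changes $R_n$ by a bounded factor. A shift by $o(1+z_+)$, where $z_+=\max(z,0)$, changes it by a factor $1+o(1)$.

\section{The distribution of e-folds}

Let $V$ be twice continuously differentiable, depend only on $\phi=|\bm\phi|$, and vanish only at the origin. We assume that $k(q)=d\ln W/dq$ is positive and non-increasing, and that for some constants $K$ and $\nu\ge1$,
\be\label{hyp}
k\to0\quad(q\to\infty),\qquad |k_q|\le Kk\quad(q\ge1),\qquad qk=\nu+O(q)\quad(q\to0),
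\ee
where $k_q=dk/dq$. Examples are $\phi^\alpha$ with $\alpha\ge2$, $\sqrt{1+\phi^2/\mu^2}-1$ and $\tanh^2(\phi/\mu)$. Put $H_\infty=W(\infty)$, which may be infinite. The volume $\Omega(H_c)$ is finite for $H_c<H_\infty$ and infinite for $H_c>H_\infty$.

A \emph{phase} is a maximal time interval on which $\ddot a>0$. Let $\cN$ be the number of e-folds in the longest phase of a solution, and let $P_N$ be the probability that $\cN\ge N$. The whole history is counted, as it must be when the cutoff lies after inflation \cite{gt}.

We shall see that, up to rotations and reflections, exactly one orbit has a phase with no beginning. This is the familiar separatrix \cite{bgkz}. Label its points by the number $N$ of e-folds left until the end of that phase, with $N<0$ afterwards. Write $\phi_N$, $|\dot\phi_N|$, $H_N$ and $\epsilon_N=\dot\phi_N^2/2H_N^2$ for its data. Define $N_c$ by $H_{N_c}=H_c$, and set
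\be\label{z}
\tilde N=N-\frac16\ln\frac{3}{2\epsilon_N},\qquad
z=\begin{cases}3(N_c-\tilde N),&N_c\le\tilde N,\\[2pt]
3(H_c^2-H_{\tilde N}^2)/\dot\phi_N^2,&N_c\ge\tilde N.\end{cases}
\ee

\medskip
\noindent{\bf Theorem.} {\it Let
\be\label{main}
f(N)=\frac{n\,b_n\,\phi_N^{\,n-1}\,|\dot\phi_N|^{n+1}}{H_N\,\Omega(H_c)}\;R_n(z).
\ee
For every $\delta>0$, the probability that $N\le\cN<M$ is $(1+o(1))\int_N^Mf$ as $N\to\infty$, uniformly in $N+\delta\le M\le\infty$ and in $0<H_c<H_\infty$. In particular, $P_N\sim\int_N^\infty f$ uniformly in the cutoff.}
\medskip

The proof occupies the next four subsections. We construct a surface $\Sigma$ that every orbit with a long finite phase crosses once, compute $\sigma$ on it, and use \eqref{flux}. All error terms are uniform in the orbit and in $H_c$.

With $\bm x=\bm p/H$ and $\bm e=\bm q/q$, Eq.~\eqref{eom} gives
\be\label{x}
\bm q'=\bm x,\qquad \bm x'=-(1-x^2)(\bm x+k\bm e),\qquad(\ln H)'=-x^2,\qquad W^2=H^2(1-x^2).
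\ee
Acceleration means $x^2<1/3$, or equivalently $p<W/\sqrt2$. A phase therefore avoids $q=0$. It cannot end where $k<1/\sqrt3$, because there $(x^2)'<0$ at $x^2=1/3$.

\subsection{Late times}

From \eqref{hyp} and \eqref{x},
\be
\big[\nu s+(1+\nu)\ln H+\bm q\cdot\bm x\big]'=O(q),
\ee
and $q=O(H^{1/\nu})$ for small $H$. Start from a sufficiently small value $H=H_*$. In a time $\Delta s$, the quantity $\nu s+(1+\nu)\ln H$ changes by $O(H_*^{1/\nu})(1+\Delta s)$. As $\nu/(1+\nu)\ge1/2$, this gives $H\le H_*e^{1-\Delta s/3}$. Hence $\int q\,ds=O(H_*^{1/\nu})$, and the estimate improves to
\be\label{late}
\Delta s=\frac{1+\nu}{\nu}\ln\frac{H_*}{H}+O(H_*^{1/\nu})\qquad\text{for all }H\le H_* .
\ee
During acceleration $\Delta s\ge3\ln(H_*/H)$. So at small $H$ acceleration lasts only a bounded time.

Next, $\bm p$ cannot vanish on an interval, so $H$ decreases strictly. On a compact set with $H>0$, its decrease in unit time has a positive lower bound. It follows that $H\to0$ on every orbit that reaches $H<H_\infty$. It also follows that an accelerating orbit can stay in $q\le Q$ only for a time bounded in terms of $Q$, since there $H\le\sqrt{3/2}\,W(Q)$.

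\subsection{The onset of slow roll}

The deviation from slow roll is $\bm\xi=\bm p+\nabla W$. The Hessian of $W$ has eigenvalues $W(k^2+k_q)$ and $Wk/q$, so it is $O(Wk)$ for $q\ge1$. Since $0\le1-W/H\le x^2$,
\be\label{xi}
\bm\xi'=-\bm\xi+(1-W/H)\nabla W+(\bm x\cdot\nabla)\nabla W=-\bm\xi+O(Wkx).
\ee
Fix a large $Q_0$ and put $\lambda=\ln(\xi/Wk^{3/2})$. We call the region $\lambda\le0$, $q\ge Q_0$ the \emph{tube}, and we take $\Sigma$ to be its wall $\lambda=0$. Then
\be\label{wall}
\bm x=-k\,[\bm e+O(\sqrt k)]\quad\text{in the tube},\qquad\lambda'=-1+O(\sqrt k)\quad\text{on }\Sigma .
\ee
Orbits thus cross $\Sigma$ only inwards, and they stay in the tube until $q$ has decreased to $Q_0$.

Suppose that $x^2\le1/3$ at $s=0$, with data $(\bm q_i,\bm p_i)$ and $q_i$ large. Put $\kappa=k(q_i)$ and $\ell=\ln(1/\kappa)$. Within unit distance of $\bm q_i$ we have $k\asymp\kappa$ and $W=W(q_i)(1+O(\kappa))$. There $\bm p'=-\bm p+O(W\kappa)$, so
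\be\label{xb}
x\le e^{-s}/\sqrt2+O(\kappa).
\ee
Up to $s=2\ell$ the displacement is at most $1/\sqrt2+O(\kappa\ell)<1$, so these bounds remain valid. Inserting \eqref{xb} in \eqref{xi} and integrating,
\be\label{capture}
\bm\xi(s)=e^{-s}\big[\bm p_i+O(W\kappa\ell)\big]+O(W\kappa^2),\qquad0\le s\le2\ell .
\ee
At $s=2\ell$ this is $O(W\kappa^2)$. The orbit has therefore entered the tube within unit distance of $\bm q_i$.

Consequently, once $q\le Q$ in a phase, with $Q$ large, we have $q<Q+1$ for the rest of that phase. By the previous subsection its remaining duration is bounded in terms of $Q$. So every phase ends, and a long finite phase begins at large $q$. A phase with no beginning comes from $q=\infty$ inside the tube.

\subsection{The separatrix}

The attraction to slow roll is well known \cite{bgkz,sb}. We need a version that controls the elapsed time to accuracy $o(1)$. Put $w=-\bm x\cdot\bm e/k$, $\beta=x^2/k^2-w^2$ and $c=1-k^2(w^2+\beta)$. Then \eqref{x} gives
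\be
q'=-kw,\qquad w'=c(1-w)+k_qw^2-\frac{k\beta}q,\qquad\beta'=-2c\beta+2w\beta\Big(k_q+\frac kq\Big).
\ee
In the tube $(w,\beta)=(1,0)+O(\sqrt k)$. Use $\theta(q)$, with $d\theta=-dq/k=w\,ds$, as the independent variable. The Jacobian of the resulting system with respect to $(w,\beta)$ is ${\rm diag}(-1,-2)+O(\sqrt k)$. So two orbits that are in the tube at $q_1$ satisfy, at equal values of $q\in[Q_0,q_1]$,
\be\label{contr}
|\Delta w|+|\Delta\beta|=O\big(\sqrt{k(q_1)}\big)\,e^{-[\theta(q)-\theta(q_1)]/2}.
\ee
Since $ds=d\theta/w$, their travel times between any two such values of $q$ differ by $O(\sqrt{k(q_1)})$.

By \eqref{contr}, the radial orbits launched with $\bm\xi=0$ at $q_1$ converge as $q_1\to\infty$. The limit lies in the tube for all $q\ge Q_0$, and by \eqref{contr} it is the only such orbit up to symmetry. This is the separatrix. On it $H$ decreases from $H_\infty$ to $0$, so $N_c$ is well defined.

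The separatrix ends its phase transversally. Its inward speed $v=-q'$ obeys $v'=c(k-v)$, so $v$ stays positive during the phase. Thus
\[
(k-v)'=-k_qv-c(k-v)\ge-c(k-v).
\]
As $v$ has to rise to $1/\sqrt3$, we have $k-v>0$ at some moment, and therefore also at the end. So $v'>0$ there.

Let $\tau(q)$ and $S(H)$ be the values of $3N$ at which the separatrix has a given $q\ge Q_0$ in the tube and a given $H$, respectively. Take any orbit that is in the tube at $q_1$ at time $s_1$ and ends its phase at $s=T$. We claim that, as $q_1\to\infty$,
\be\label{shadow}
T-s_1=\tau(q_1)+o(1),\qquad S(H(s))=T-s+o(1)\quad\text{uniformly for }s\ge s_1 .
\ee
At $q=Q_0$ the data tend to those of the separatrix, up to symmetry. By transversality, the time from there to the end of the phase also converges. Together with the travel times, this gives $T-s=\tau(q)+o(1)$ throughout the tube.

In the tube, \eqref{contr} shows that $\ln H=\ln W-\frac12\ln c$ differs from its separatrix value at the same $q$ by $O(k^2\sqrt{k(q_1)})$. On the separatrix $\ln H$ changes at a rate $\asymp k^2$. Hence $S(H)=\tau(q)+o(1)$, which proves \eqref{shadow} in the tube. After $q=Q_0$, continuous dependence on the data proves it down to any fixed $H_*>0$. Below $H_*$, Eq.~\eqref{late} holds for both orbits and adds an error $O(H_*^{1/\nu})$. As $H_*$ is arbitrary, the claim follows.

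By \eqref{shadow}, a long phase ends with $H$ close to $H_{N=0}<H_\infty$, and afterwards $q$ stays below a fixed bound. An orbit therefore has at most one long phase, and it crosses $\Sigma$ at large $q$ at most once. Every long finite phase contains such a crossing. Conversely, every such crossing lies in a long phase, which has a beginning because the orbit arrives from outside the tube. The far part of $\Sigma$ thus parametrizes the orbits with large finite $\cN$. The separatrices, which have $\cN=\infty$, fill zero volume.

\subsection{The deformed cutoff}

Let a long phase begin at $s=0$, so that $p_i=W(q_i)/\sqrt2$ and $T=3\cN$. Let it cross $\Sigma$ at time $s_1\le2\ell$, at the point $\bm q_1=q_1\bm e_1$, with $\bm\xi$ in the direction $\bm\omega$. From now on put $\kappa=k(q_1)$, which changes $\kappa$ by a bounded factor. Define
\be
F=W(q_1)\,\kappa,\qquad\bm r(s)=\sqrt\kappa\,e^{s_1-s}\,\bm\omega ,
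\ee
so that $\bm\xi(s_1)=F\bm r(s_1)$. Evaluating \eqref{capture} at $s_1$ gives
\be\label{s1}
\bm p_i=F\bm r(0)+O(W\sqrt\kappa),\qquad r(0)\sim\frac1{\sqrt2\,\kappa},\qquad s_1=-\ln\big(\sqrt2\,\kappa^{3/2}\big)+o(1).
\ee

We first show that the constant-force system describes the entire past of the orbit:
\be\label{past}
\bm p(s)=F\,\big[\bm r-\bm e_1+o(r)+O(\kappa\ell)\big]\qquad\text{uniformly for }s\le s_1 .
\ee
For $0\le s\le s_1$, Eq.~\eqref{xb} and the bound on the Hessian give $\nabla W=F[\bm e_1+O(e^{-s}+\kappa\ell)]$. Since $e^{-s}\asymp\kappa r$, Eqs.~\eqref{capture} and \eqref{s1} then give \eqref{past}. For $s\le0$, Eq.~\eqref{eom} gives
\be\label{back}
|e^s\bm p(s)-\bm p_i|\le\int_{-\infty}^0e^t\,|\nabla W(\bm q(t))|\,dt .
\ee
Here $|\bm q(t)-\bm q_i|\le|t|$, so $W\le W(q_i)e^{k(q_i)|t|}$ because $k$ is non-increasing. Also, $\nabla W$ is bounded for $q\le1$. Thus $|\nabla W|/W(q_i)$ is $O(e^{|t|/2})$, and for each $t$ it tends to zero uniformly as $q_i\to\infty$. By dominated convergence the integral is $o(W(q_i))$. This proves \eqref{past} for $s\le0$, where $\bm e_1$ is itself $o(r)$.

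Now integrate $(H^2)'=-2p^2$, using \eqref{G} with $\bm e=\bm e_1$. The error in $p^2/F^2$ is $o(r+r^2)+O(\kappa\ell)$, and the interval has length $\ln(r/\sqrt\kappa)$. As $G(\bm r(s_1))=\frac12\ln\kappa+o(1)$, we get
\be\label{energy}
\frac{H^2(s)-H^2(s_1)}{2F^2}=G(\bm r(s))-\tfrac12\ln\kappa+o(1+r^2),\qquad s\le s_1 .
\ee

Define $N$ as a function of $q_1$ by $3N=\tau(q_1)-\ln(\sqrt2\,\kappa^{3/2})$. By \eqref{shadow}, \eqref{s1} and $d\tau/dq=1/kw$,
\be\label{Nq}
\cN=N+o(1),\qquad dq_1/dN\sim3\kappa .
\ee
On the separatrix $\ln k$ and $\ln W$ change at a rate $O(k)$. So within a time $O(\ell)$ of its passage through $q_1$ it has $q\sim q_1$, $H\sim W(q_1)$ and $p=F(1+O(\sqrt\kappa))$. In particular $\dot\phi_N^2\sim6F^2$ and $\epsilon_N\sim3\kappa^2$, whence $3\tilde N=\tau(q_1)-\frac12\ln\kappa+o(1)$. From \eqref{shadow}, and from $(H^2)'=-2p^2$ on the separatrix,
\begin{align}
S(H(s))-3\tilde N&=\ln r(s)+o(1)&&\text{for }s\ge s_1,\label{A}\\
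(H^2-H_{\tilde N}^2)/2F^2&=S(H)-3\tilde N+o(1)&&\text{for }|S(H)-3\tilde N|\le\ell .\label{B}
\end{align}
Using both at $s_1$ turns \eqref{energy} into
\be\label{C}
\frac{H^2(s)-H_{\tilde N}^2}{2F^2}=G(\bm r(s))+o(1+r^2),\qquad s\le s_1 .
\ee

Along the orbit $H$ decreases from $\infty$ to $0$. Let it equal $H_c$ at $s_c=s_1+\sigma$, and put $\bm r_c=\bm r(s_c)$. There are three cases.
\begin{enumerate}
\item If $s_c\ge s_1$, then $r_c\le\sqrt\kappa$, and \eqref{A} gives $z=\ln r_c+o(1)=G(\bm r_c)+o(1)$.
\item If $s_c\le s_1$ and $N_c\le\tilde N$, the left side of \eqref{C} at $s_c$ is $z+o(1)$, by \eqref{B}.
\item If $N_c\ge\tilde N$, that left side is $z(1+o(1))$, and \eqref{C} shows that $0\le z=O(1+r_c^2)$.
\end{enumerate}
In every case $z=G(\bm r_c)+o(1+r_c^2)$. By \eqref{stab}, the deformed cutoff on $\Sigma$ is
\be\label{shape}
e^{-\sigma}=\frac{r_c}{\sqrt\kappa}\sim\frac{\varrho(z,\bm\omega)}{\sqrt\kappa},\qquad\text{uniformly in }H_c .
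\ee

At fixed $\bm q$, $\bm\xi$ is a translate of $\bm p$, so $d^nq\,d^np=\xi^n\,d\lambda\,d\omega\,d^nq$. By \eqref{wall}, the flux through $\Sigma$ is $d\Phi\sim(F\sqrt\kappa)^n\,d\omega\,d^nq_1$. Insert this and \eqref{shape} in \eqref{flux}, and integrate over $\bm\omega$ and $\bm e_1$. The orbits crossing in $dq_1$ fill the volume
\be
(1+o(1))\,F^n\,R_n(z)\;n\,b_n\,q_1^{n-1}\,dq_1 .
\ee
In the variables $(\bm\phi,\dot{\bm\phi})$, the factors $F$, $q_1$ and $dq_1$ become $|\dot\phi_N|$, $\phi_N$ and $|\dot\phi_N|\,dN/H_N$, each up to a factor $1+o(1)$. Dividing by $\Omega(H_c)$, the variable $N(q_1)$ has probability density $(1+o(1))f(N)$.

It remains to replace $N(q_1)$ by $\cN$. A bounded change of $N$ changes the prefactor in \eqref{main} by a factor $1+o(1)$, and it changes $z$ by $O(1)+o(z_+)$. It therefore changes $f$ by a bounded factor, uniformly in $H_c$. So the $o(1)$ shift in \eqref{Nq} alters the probability of an interval of length between $\delta$ and $2\delta$ by a factor $1+o(1)$. Every longer interval is a disjoint union of such intervals. This proves the theorem.

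\subsection{The exponential tail}

Suppose that $z\to-\infty$, as happens at any fixed cutoff. Then \eqref{Rlim} applies, with $|\dot\phi_N|e^z=\sqrt3\,H_Ne^{-3(N-N_c)}$. The logarithmic derivatives of $\phi_N$, $H_N$ and $\epsilon_N$ tend to zero, so integrating \eqref{main} gives
\be\label{tail}
P_N\sim\frac{b_n^2\,\phi_N^{\,n-1}\sqrt{2\epsilon_N}\,(\sqrt3\,H_N)^n}{3\,\Omega(H_c)}\;e^{-3n(N-N_c)} .
\ee
This is the suppression of \cite{gt,lw}, now with its coefficient. As $H_c\to0$, both $e^{3nN_c}$ and $\Omega(H_c)$ are asymptotically proportional to $H_c^{n(1+\nu)/\nu}$, by \eqref{late} and \eqref{hyp}. The coefficient thus has a finite positive limit, in agreement with the adiabatic argument of \cite{gt}.

\subsection{Massive scalars}

For $V=m^2\phi^2/2$ we have $k=1/q$ and $\Omega=b_{2n}(6H_c^2/m)^n$. On the separatrix $\phi_N\sim2\sqrt N$, $\epsilon_N\sim1/2N$ and $|\dot\phi_N|\to\sqrt{2/3}\,m$. Since $dH_N^2/dN=\dot\phi_N^2$, the second expression for $z$ in \eqref{z} equals the first up to a factor $1+o(1)$. Hence, uniformly for all $H_c>0$,
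\be\label{massive}
f(N)\sim\frac{n\,b_n}{2\,b_{2n}}\,\frac{N^{n/2-1}}{(\sqrt6\,N_{\rm m})^n}\,R_n(z),\qquad z=3(N_c-N)+\tfrac12\ln3N,\qquad N_{\rm m}=\frac{3H_c^2}{2m^2}.
\ee
Here $N_{\rm m}$ is the maximal number of e-folds in \cite{kaya}, and $N_c\sim N_{\rm m}$ as $H_c/m\to\infty$.

In that limit, \eqref{Rlim} shows that $\cN/N_{\rm m}$ tends to the beta distribution, with density proportional to $t^{n/2-1}(1-t)^{n/2}$ on $0<t<1$. The constant $nb_n^2/2b_{2n}$ supplied by \eqref{massive} is exactly its normalization, which checks the coefficient in \eqref{main}. This is the regime of \cite{ct,sw,grs}.

The crossover occurs at bounded $z$ and is of order one e-fold wide. There $P_N\asymp(m/H_c)^{n+2}$. For one field, integration by parts gives $\int_{-\infty}^zR_1=\int_{r_-}^{r_+}(r-1)^2dr$, so that
\be
P_N\sim\frac{2m^3}{81\pi H_c^3}\,\big[(r_+-1)^3-(r_--1)^3\big].
\ee
Beyond the crossover, \eqref{tail} gives for one field
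\be
P_N\sim\frac{2\sqrt2\,m^2}{9\pi H_c^2}\,e^{-3(N-N_c)} .
\ee
No power of $N$ appears, because we count all accelerated e-folds. Slow roll sets in at $r\approx1$, when $\tilde N$ e-folds remain, and $e^{-3N}\sim(3N)^{-1/2}e^{-3\tilde N}$. This accounts for the factor $N^{-1/2}$ in \cite{gt}.

For one field we can also give a bound at finite $N$. By symmetry take $q>0$, and write the signed velocity as $x=\tanh y$. Then $y'=-x-1/q$, and $u=q+y$ obeys $u'=-1/q$. Acceleration means $|y|<y_0={\rm artanh}(1/\sqrt3)\approx0.658$, and a phase ends with $y=-y_0$ and $q\le\sqrt3$. Let $N\ge1$ and $L=\sqrt{6N}+2$. From a point with $|y|\le y_0$ and $q\ge L$, acceleration continues for a time
\be
\Delta s=\int q\,|du|\ge\int_{\sqrt3-y_0}^{L-y_0}(u-y_0)\,du\ge3N .
\ee
The cutoff surface is $q\cosh y=h$, with $h=3H_c/m$; we take $H_c\ge m$. Data on it with $y\ge0$ and $q\ge L$ reach such a point, because $q$ grows while $y$ falls to $y_0$. So do data with $y<0$ and $q\ge L+2\ln2h$. Indeed, they start with $|y|\le\ln2h$, and $y'\ge|q'|/2$ as long as $y\le-y_0$ and $q\ge2\sqrt3$. The normalized flux on each of the four quadrants of the surface is $|x|\,dq/\pi h\le dq/\pi h$. Therefore
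\be\label{bound}
1-P_N\le\frac{4m}{3\pi H_c}\Big(\sqrt{6N}+2+\ln\frac{6H_c}m\Big),
\ee
and this holds even if only e-folds below the cutoff are counted. For $m/H_c=10^{-6}$ and $N=60$ the right side is less than $1.6\times10^{-5}$. The estimate in \cite{kaya} is much smaller because it keeps only the orbits that already roll slowly on the chosen surface of constant $a$.

\subsection{The Starobinsky model}

Finally take one field, now with a sign, and $V=V_0(1-\chi)^2$, where $\chi=e^{-\sqrt{2/3}\,\phi}$ \cite{star}. This potential is not even. It satisfies \eqref{hyp} for $\phi>0$, with $3H_\infty^2=V_0$, and the proof carries over as follows. For $\phi<0$ we have $|k|>2/3>1/\sqrt3$, so by \eqref{x} the phases on that side have bounded length. The late-time estimates hold with $\nu=1$. The bound \eqref{back} is not needed, because a long phase begins at $H=\sqrt{3/2}\,W(q_i)>H_\infty$, so that $s_c>0$. The theorem therefore holds with $f$ halved, since only one side contributes.

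The volume stays finite at the height of the plateau,
\be
\Omega(H_\infty)=2\sqrt{3V_0}\int_0^2\sqrt{\frac{2-\chi}{\chi}}\,d\chi=2\pi\sqrt{3V_0},
\ee
although it diverges for any higher cutoff (see also \cite{cmrv}). On the separatrix $k\sim2\chi/3$, which gives $\chi_N\sim3/4N$ and $|\dot\phi_N|/H_N\sim\sqrt{3/2}/N$. By uniformity and monotone convergence we may let $H_c\to H_\infty$ in the theorem. Then $z\,\dot\phi_N^2\sim2V_0\chi_N$ and $z\sim3N$, so \eqref{Rlim} gives $f\sim\sqrt{3/2}\,N^{-3/2}/\pi$.

No lower cutoff does better asymptotically. Fix $H_*<H_\infty$. For $H_c\le H_*$, Eq.~\eqref{tail} makes $P_N$ exponentially small, uniformly in $H_c$. The product $\Omega(H_c)P_N$ increases with $H_c$, being the volume filled by a fixed family of orbits. So for $H_c\ge H_*$, $P_N$ exceeds its value at $H_\infty$ by at most the factor $\Omega(H_\infty)/\Omega(H_*)$. Letting $H_*\to H_\infty$, we obtain
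\be\label{staro}
\sup_{0<H_c\le H_\infty}P_N\sim\frac1\pi\sqrt{\frac6N}\, .
\ee
This leading term is about $0.1$ at $N=60$.

\section{Conclusions}

The regularizations of \cite{gt} and \cite{kaya} belong to one family, labeled by $H_c$, and Eq.~\eqref{main} gives the distribution of e-folds throughout that family. The potential enters only through the separatrix and the total volume. The passage from likely to exponentially unlikely inflation is described by the same function $R_n$ in every model of our class. For a massive scalar a high cutoff makes $N$ e-folds almost certain. For the Starobinsky model, no Hubble cutoff with finite measure makes long inflation likely.

The theorem is asymptotic in $N$, and we have not bounded its error at a given $N$; among our probability estimates only \eqref{bound} holds at finite $N$. Fields of unequal mass, and the gauge fields considered in \cite{kaya}, are not covered. The result also does not select a cutoff, and the objections of \cite{sw} to reading the canonical measure as a physical probability still apply. It determines what the measure predicts for each choice.

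\begin{thebibliography}{99}
\bibitem{kaya} A. Kaya, \emph{Comments on the canonical measure in cosmology}, arXiv:1203.2807.
\bibitem{han} M. Henneaux, Lett. Nuovo Cim. {\bf 38}, 609 (1983).
\bibitem{ghs} G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B {\bf 281}, 736 (1987).
\bibitem{hp} S. W. Hawking and D. N. Page, Nucl. Phys. B {\bf 298}, 789 (1988).
\bibitem{gt} G. W. Gibbons and N. Turok, Phys. Rev. D {\bf 77}, 063516 (2008), hep-th/0609095.
\bibitem{lw} M. Li and Y. Wang, \emph{The measure for the multiverse and the probability for inflation}, arXiv:0704.1026.
\bibitem{ct} S. M. Carroll and H. Tam, \emph{Unitary evolution and cosmological fine-tuning}, arXiv:1007.1417.
\bibitem{sw} J. S. Schiffrin and R. M. Wald, Phys. Rev. D {\bf 86}, 023521 (2012), arXiv:1202.1818.
\bibitem{bgkz} V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B {\bf 155}, 232 (1985).
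\bibitem{grs} R. Grumitt and D. Sloan, \emph{Measures in multifield inflation}, arXiv:1609.05069.
\bibitem{ck} A. Corichi and A. Karami, Phys. Rev. D {\bf 83}, 104006 (2011).
\bibitem{cs} A. Corichi and D. Sloan, \emph{Inflationary attractors and their measures}, arXiv:1310.6399.
\bibitem{rc} G. N. Remmen and S. M. Carroll, arXiv:1309.2611; Phys. Rev. D {\bf 90}, 063517 (2014), arXiv:1405.5538.
\bibitem{com} \emph{Comment on ``Attractor solutions in scalar-field cosmology'' and ``How many e-folds should we expect from high-scale inflation?''}, arXiv:2411.06975.
\bibitem{gs} S. Gryb and D. Sloan, \emph{When scale is surplus}, arXiv:2103.07384.
\bibitem{sb} D. S. Salopek and J. R. Bond, Phys. Rev. D {\bf 42}, 3936 (1990).
\bibitem{star} A. A. Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).
\bibitem{cmrv} D. Chowdhury, J. Martin, C. Ringeval and V. Vennin, \emph{Inflation after Planck: Judgment day}, arXiv:1902.03951.
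\end{thebibliography}

\end{document}
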